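\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\eq}[2]{\begin{equation} #1 \label{#2} \end{equation}}
\newcommand{\extd}{\mathrm{d}}
\newtheorem{result}{Result}

\title{On the complete set of dilaton gravities\\ of an analogue black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all generalized two-dimensional dilaton gravity models whose solutions are a prescribed family of non-extremal black holes. Once an entropy is assigned to each black hole, the models are in one-to-one correspondence with a single free function, the value of the potential on the horizon. No symmetry is assumed, and the temperature may depend on the state. The result is global when the geometries have one horizon and infinite proper extent. The scale invariant models studied numerically by Castorina, Iorio, Kri\v{s} and Shams Nejati form a one-parameter subfamily. A second subfamily, invariant under shifts of the dilaton $X$, follows by quadrature for every state-independent profile. For the profile $\xi\tanh(r-r_h)$ of superconducting circuits its potential is ${\cal V}=-[a^4+\xi^2(\partial X)^4/16]^{1/4}$. We prove that no analytic potential of algebraic degree less than four in $(\partial X)^2$ has these black holes as its solutions. Finally, we list all analytic profiles that can be the state-independent geometry of a power-counting renormalizable model.
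\end{abstract}

\section{Introduction}\label{sec:intro}

Unruh's observation that sound in a moving fluid propagates on a curved spacetime \cite{Unruh} turned horizons into laboratory objects, see \cite{BLV} for a review. Two-dimensional (2d) black holes (BHs) have since been engineered in chains of superconducting qubits \cite{Shi} and identified in spin chains \cite{Horner}. These systems supply a metric. To speak of entropy or energy one also needs an action, and in 2d the natural candidates are the dilaton gravities \cite{GKV,GRZ}. An early proposal in this direction is \cite{Cadoni}.

Castorina, Iorio, Kri\v{s} and Shams Nejati \cite{CIKS} recently posed the corresponding inverse problem: given the metrics
\eq{\extd s^2=2\,\extd v\,\extd r-F(r,r_h)\,\extd v^2\,,}{eq:metric}
labeled by the horizon position $r_h$, find the dilaton model that has them as its general solution. They took $F=\xi f(r-r_h)$, argued that the model should be dilaton scale invariant, and derived an ordinary differential equation (ODE) for its potential. For the linear and $\tanh$ profiles they studied this ODE by series and numerically. They found no closed form, and could not match the outcome to a known model. They left the case of general $F(r,r_h)$ open.

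Related inverse problems have been solved. A \textit{single} static metric can be embedded in a standard dilaton model \cite{NOF}. For instance, the model of \cite{Ai,YuZhong} has $F=\tanh r+c$, but only its state $c=0$ is the analogue BH. Whole families can be reverse engineered in the larger Horndeski class, which has two free functions of two variables \cite{KMT,BCR,Borissova,Mazza}. Those constructions prescribe the dilaton as a state-independent function of $r$. In the class of \cite{GRZ,CIKS} that prescription allows only potentials linear in $(\partial X)^2$, and we shall see that these cannot produce the $\tanh$ family. Prescribing both metric and dilaton can indeed leave no model at all, as Grumiller and Vassilevich showed for the exact string BH \cite{GV}.

Here we treat the dilaton as an unknown and solve the problem of \cite{CIKS} for general $F(r,r_h)$. A model always exists, and the set of all models is parametrized by one free function. In particular, a state-independent temperature does not require scale invariance. This freedom gives an elementary action for the $\tanh$ BH, whose algebraic degree is the lowest possible. The lower bound turns the numerical indication of \cite{CIKS} into a theorem that needs no symmetry assumption.

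Section \ref{sec:prelim} recalls the local solutions of dilaton gravity. Section \ref{sec:setup} states the problem and the main result, which is proved in Section \ref{sec:master}. Section \ref{sec:symmetric} treats the shift invariant and scale invariant models. Section \ref{sec:results} contains the lower bound (bottom-up) and the profiles of the standard models (top-down). Section \ref{sec:JT} deals with Jackiw--Teitelboim (JT) gravity, and we conclude in Section \ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Generalized dilaton gravity has the action \cite{GRZ}
\eq{I=-\frac{k}{4\pi}\int\extd^2x\,\sqrt{-g}\,\Big(XR-2{\cal V}\big(X,-(\partial X)^2\big)\Big)\,.}{eq:action}
To avoid signs we write
\eq{Y=(\partial X)^2\,,\qquad W(X,Y)=-{\cal V}(X,-Y)\,,\qquad a(X)=W(X,0)\,.}{eq:W}
A variable used as a subscript denotes a partial derivative. We call a model \textit{standard} if it is power-counting renormalizable, that is, if $W_{YY}=0$.

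We use the general solution in Eqs.~(20) and (24)--(26) of \cite{GRZ}. Solutions with constant dilaton exist only at zeros of $a$. All other solutions are, locally and away from bifurcation points,
\eq{\extd s^2=2m\,\extd v\,\extd X-Ym^2\,\extd v^2\,,}{eq:sol}
where $Y(X)$ and $m(X)\neq0$ are any solution of
\eq{\frac{\extd Y}{\extd X}=2W\,,\qquad \frac{\extd m}{\extd X}=-2W_Y\,m\,.}{eq:eom}
The function $m$ is the $e^Q$ of \cite{GRZ,CIKS}. Multiplying it by a constant amounts to rescaling $v$. Comparison with \eqref{eq:metric} gives
\eq{\extd r=m\,\extd X\,,\qquad F=Ym^2\,,\qquad F_r=2m\,(W-2YW_Y)\,.}{eq:F}
Let $D=\partial_X+2W\partial_Y$ be the derivative along a solution. Then
\eq{R=-F_{rr}=-2(D-2W_Y)(W-2YW_Y)\,,\qquad (\nabla R)^2=FF_{rrr}^2=Y(DR)^2\,.}{eq:R}

Killing horizons lie at $Y=0$. If $X=\sigma$ there, the surface gravity, temperature and Wald entropy are
\eq{\kappa=m(\sigma)\,a(\sigma)\,,\qquad T=\frac{\kappa}{2\pi}\,,\qquad S=k\sigma\,.}{eq:thermo}

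\section{The setup: problem, assumptions and main result}\label{sec:setup}

We label the states by $\sigma=S/k$, which ranges over an open interval ${\cal I}$. We set $\rho=r-r_h$ and write the input as $F(\rho,\sigma)$. Passing from $F(r,r_h)$ to $F(\rho,\sigma)$ requires a choice of the entropy $S(r_h)$, and any smooth function with $S'\neq0$ is allowed. For the laboratory profiles $F=\xi f(\rho)$ this choice drops out.

We consider two assumptions.
\begin{itemize}
\item[(A1)] $F$ is smooth, $F(0,\sigma)=0$, and $\kappa(\sigma)=\frac12F_\rho(0,\sigma)>0$.
\item[(A2)] $F$ is defined for all real $\rho$ and has no other zero, and $\int\extd\rho/\sqrt{|F|}$ diverges at both $\rho\to\pm\infty$.
\end{itemize}
The linear and $\tanh$ profiles satisfy both.

Given a smooth $W$, let $Y(X,\sigma)$ be the solution of \eqref{eq:eom} that vanishes at $X=\sigma$, and let $\rho(X,\sigma)=\int_\sigma^Xm\,\extd X'$. We say that $W$ \textit{realizes} $F$ if, for each $\sigma\in{\cal I}$, $m$ can be normalized so that $Ym^2=F(\rho,\sigma)$. The realization is \textit{local} if this holds in a neighborhood of the diagonal $X=\sigma$. It is \textit{global} if this holds on all of ${\cal I}\times{\cal I}$. In that case we take the domain of $W$ to be the region swept out by the curves $Y(X,\sigma)$.

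By \eqref{eq:thermo}, $a$ cannot vanish. The replacement $X\to-X$, $W\to-W$ only changes the sign of the action, so we may assume $a>0$. This is the only restriction on $a$.

\begin{result}\label{res:main}
Let $F$ satisfy (A1), and let $a$ be any smooth positive function on ${\cal I}$.
\begin{enumerate}
\item[(i)] $F$ has a local realization with $W(X,0)=a(X)$, and any two such realizations agree near $Y=0$.
\item[(ii)] If (A2) holds, $F$ has exactly one global realization with $W(X,0)=a(X)$.
\item[(iii)] If in addition ${\cal I}=\mathbb R$ and $F/\kappa^2$ is bounded, this $W$ is smooth on the entire $(X,Y)$ plane, and every solution of the model is locally one of the given BHs.
\end{enumerate}
\end{result}

\section{The potential from the metric}\label{sec:master}

\subsection{The master equations}

We first eliminate $W$. Differentiating $Y_X=2W$ with respect to $\sigma$ gives $\partial_XY_\sigma=2W_YY_\sigma$. By \eqref{eq:eom}, $mY_\sigma$ is then independent of $X$. On the diagonal $Y=0$, so $Y_\sigma=-Y_X=-2a$ there, while $m=\kappa/a$. Every realization therefore obeys the \textit{master equations}
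\eq{Y\rho_X^2=F(\rho,\sigma)\,,\qquad \rho_X\,Y_\sigma=-2\kappa(\sigma)\,,}{eq:master}
with the data
\eq{Y=\rho=0\,,\qquad Y_X=2a\qquad\text{at }X=\sigma\,.}{eq:data}

Conversely, take a smooth solution of \eqref{eq:master} and \eqref{eq:data}. Neither $\rho_X$ nor $Y_\sigma$ can vanish, so $\rho_X>0$ and $Y_\sigma<0$. Hence $(X,\sigma)\mapsto(X,Y)$ is a diffeomorphism onto its image, and
\eq{W\big(X,Y(X,\sigma)\big)=\tfrac12\,Y_X(X,\sigma)}{eq:output}
defines a smooth potential. Differentiating \eqref{eq:output} with respect to $\sigma$ shows that $m=\rho_X=-2\kappa/Y_\sigma$ satisfies \eqref{eq:eom}. Thus \textit{realizations are in one-to-one correspondence with smooth solutions of the master equations}.

The system simplifies in terms of the signed square of the proper distance from the horizon. Writing $F=\rho\hat F$, this is
\eq{u={\rm sgn}(\rho)\bigg(\int_0^\rho\frac{\extd\rho'}{\sqrt{|F|}}\bigg)^2=\rho\,\bigg(\int_0^1\frac{\extd\theta}{\sqrt{\theta\hat F(\theta\rho,\sigma)}}\bigg)^2 .}{eq:u}
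The second form shows that $u$ is smooth, with $u=2\rho/\kappa+{\cal O}(\rho^2)$. Moreover $u_\rho=2\sqrt{u/F}>0$. We can thus trade $\rho$ for $u$ and define
\eq{H(u,\sigma)=\kappa\sqrt{u/F}\,,\qquad H(0,\sigma)=1\,.}{eq:H}
This function is smooth and positive near $u=0$, and for all real $u$ under (A2).

Let $\tau=X-\sigma$ and $\epsilon={\rm sgn}\,\tau$. Both $Y$ and $u$ have the sign of $\tau$, so we put $Y=\epsilon p^2$ and $u=\epsilon s^2$ with $p,s\geq0$. For $\tau\neq0$, \eqref{eq:master} is equivalent to
\eq{s_X=\frac{\epsilon}{p}\,,\qquad p_\sigma=-\epsilon\,\frac{H(\epsilon s^2,\sigma)}{s}\,.}{eq:hyp}
This hyperbolic system is singular on the horizon, where $p=s=0$.

\subsection{Across the horizon}\label{sec:local}

As in the Fuchsian method, see, e.g., \cite{KR}, we factor out the leading behavior. The data give $Y_X=2a$ and $u_X=2/a$ on the diagonal. Any smooth solution therefore has the form
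\eq{Y=2\tau\,a(X)\,(1+\tau A)^2\,,\qquad u=\frac{2\tau}{a(\sigma)}\,(1+\tau B)^2\,,}{eq:AB}
with smooth functions $A$ and $B$ of $z=(X,\sigma)$. Set $c(z)=\sqrt{a(\sigma)/a(X)}$ and
\begin{align}
G_1(z,w)&=\frac1\tau\bigg[\frac{c(z)}{1+\tau w}\,H\Big(\frac{2\tau(1+\tau w)^2}{a(\sigma)},\sigma\Big)-1\bigg]\,,\\
G_2(z,w)&=\frac1\tau\bigg[\frac{c(z)}{1+\tau w}-1\bigg]\,.
\end{align}
The brackets vanish at $\tau=0$, so the $G_i$ are smooth for bounded $w$ and small $\tau$. On the diagonal $G_i=g_i(\sigma)-w$, with $g_2=-a'/(2a)$ and $g_1=g_2+2H_u(0,\sigma)/a$.

We integrate the equations \eqref{eq:hyp} from the diagonal, the one for $p$ along $z_1(\theta)=(X,X-\theta\tau)$ and the one for $s$ along $z_2(\theta)=(\sigma+\theta\tau,\sigma)$. The first gives
\[
1+\tau A(z)=\int_0^1\frac{\extd\theta}{2\sqrt\theta}\,\Big[1+\theta\tau\,G_1\big(z_1,B(z_1)\big)\Big]\,,
\]
and the second is analogous. For both signs of $\tau$, the problem is thus equivalent to
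\eq{A(z)=\frac12\int_0^1\!\sqrt\theta\;G_1\big(z_1,B(z_1)\big)\,\extd\theta\,,\quad
B(z)=\frac12\int_0^1\!\sqrt\theta\;G_2\big(z_2,A(z_2)\big)\,\extd\theta\,.}{eq:fix}
Note that the total weight of each integral is $\frac12\int_0^1\sqrt\theta\,\extd\theta=\frac13$.

Fix $\sigma_0\in{\cal I}$ and $L>\max_i|g_i(\sigma_0)|$. For a short enough closed interval $J$ around $\sigma_0$,
\eq{|\tau|L\leq\tfrac12\,,\qquad|G_i|\leq3L\,,\qquad|\partial_wG_i|\leq\tfrac32\qquad\text{on }J^2\times[-L,L]\,.}{eq:bounds}
If $z\in J^2$, then $z_1,z_2\in J^2$. The right-hand side of \eqref{eq:fix} therefore maps the set of continuous pairs with $|A|,|B|\leq L$ into itself. It is a contraction in the supremum norm, with constant $\frac12$, and so has a unique fixed point in that set.

To see that the fixed point is smooth, consider the iterates $\Psi_j=(A_j,B_j)$ starting from $\Psi_0=0$. They are smooth. Let $\|\Psi\|_n$ be the supremum over $J^2$ of the norm of the $n$-th derivative, regarded as a multilinear map on $\mathbb R^2$ with the maximum norm. The linear maps $z\mapsto z_i(\theta)$ have norm one, so composing with them does not increase $\|\cdot\|_n$. The chain rule and \eqref{eq:bounds} then give
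\eq{\|\Psi_{j+1}\|_n\leq\tfrac12\,\|\Psi_j\|_n+C_n\,,}{eq:Cn}
where $C_n$ depends only on the $G_i$ and on bounds for the derivatives of $\Psi_j$ of order below $n$. By induction on $n$, each $\|\Psi_j\|_n$ is bounded uniformly in $j$. By the Arzel\`a--Ascoli theorem the limit is smooth. The functions \eqref{eq:AB} solve \eqref{eq:master} for $\tau\neq0$, hence also at $\tau=0$ by continuity, and they satisfy \eqref{eq:data}.

Two smooth solutions with the same $a$ agree near $(\sigma_0,\sigma_0)$, because we can take $L$ large enough to bound both and then shrink $J$. The solutions obtained for different $\sigma_0$ therefore glue together in a neighborhood of the diagonal. This proves part (i).

\subsection{Away from the horizon}\label{sec:global}

Assume (A2), and let $J\subset{\cal I}$ now be any compact interval. The solution just built covers a strip $|\tau|\leq2\delta$ in $J^2$. On the triangle $\tau\geq\delta$, \eqref{eq:hyp} becomes the Volterra system
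\begin{subequations}\label{eq:volterra}
\begin{align}
s(X,\sigma)&=s(\sigma+\delta,\sigma)+\int_{\sigma+\delta}^X\frac{\extd X'}{p(X',\sigma)}\,,\\
p(X,\sigma)&=p(X,X-\delta)+\int_\sigma^{X-\delta}\frac{H\big(s(X,\sigma')^2,\sigma'\big)}{s(X,\sigma')}\,\extd\sigma'\,.
\end{align}
\end{subequations}
On the segment $\tau=\delta$, the values of $s$ and $p$ lie between two positive constants $q_0$ and $q_1$. Both integrands are positive, so any positive solution obeys
\eq{p\geq q_0\,,\qquad q_0\leq s\leq q_1+|J|/q_0\,.}{eq:apriori}

Now modify the functions $1/p$ and $H/s$ outside the range \eqref{eq:apriori}, so that they are positive, smooth and globally Lipschitz. By Picard iteration the modified system has a unique solution on the whole triangle, and this solution is smooth. Positivity gives $p,s\geq q_0$ for it as well. The first integrand is then unmodified, which gives the upper bound on $s$. Hence this solution solves \eqref{eq:volterra}, and it is the only positive solution. The same uniqueness shows that it agrees with the local solution for $\delta\leq\tau\leq2\delta$.

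The triangle $\tau\leq-\delta$ is treated in the same way, with the directions of integration reversed. Letting $J$ exhaust ${\cal I}$ proves part (ii).

Under the hypotheses of part (iii), $|p_\sigma|=\kappa/\sqrt{|F|}$ is bounded below by a positive constant. At fixed $X$, therefore, $Y$ takes every real value as $\sigma$ runs over $\mathbb R$. The curves $Y(X,\sigma)$ fill the plane and so exhaust the solutions of \eqref{eq:eom}. There are no constant dilaton solutions, since $a>0$. This completes the proof of Result \ref{res:main}.

\section{Shift invariant and scale invariant models}\label{sec:symmetric}

From now on $F=\xi f(\rho)$, so $\kappa=\xi f'(0)/2$ is state-independent. The first law then integrates to $E=TS$, up to a constant, for every choice of $a(X)$. Two choices give the model a symmetry.

\subsection{Shift invariance}

If $W$ depends only on $Y$, the shift $X\to X+{\rm const}$ changes \eqref{eq:action} by a topological term.\footnote{This symmetry is noted in \cite{TK}, where solutions with a linearly time-dependent scalar are derived. The ``dilaton shift invariance'' of \cite{GV} is a shift of $\ln X$, which we call scale invariance, as in \cite{GRZ,CIKS}.} For constant $a$ the realization is of this type and can be written down. Define
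\eq{K(\rho)=\rho\,\exp\int_0^\rho\Big(\frac{f'(0)}{f(x)}-\frac1x\Big)\extd x\,.}{eq:K}
Up to the next zero of $f$, if there is one, $K$ is smooth and $K'=2\kappa K/F>0$.

\begin{result}\label{res:shift}
For any profile satisfying (A1) and any constant $a>0$, the realization is
\eq{W(Y)=a\,\sqrt{K'\Big(K^{-1}\Big(\frac{\kappa Y}{2a^2}\Big)\Big)}\,,\qquad X=\sigma+\frac a\kappa\int_0^\rho\sqrt{K'(x)}\,\extd x\,.}{eq:shift}
\end{result}

To verify this, put $Y=2a^2K/\kappa$, so that $W=a\sqrt{K'}$ and $m=\extd\rho/\extd X=\kappa/W$. Then
\[
\frac{\extd Y}{\extd X}=\frac{2a^2K'}{W}=2W\,,\qquad \frac{\extd m}{\extd X}=-\frac{\kappa W_Y}{W^2}\,2W=-2W_Ym\,,\qquad Ym^2=\frac{2\kappa K}{K'}=F\,,
\]
as required by \eqref{eq:eom} and \eqref{eq:F}.

The formula has a geometric meaning. In the Kruskal coordinates $x^+=e^{\kappa v}$, $x^-=-Ye^{-\kappa v}$, the metric is
\eq{\extd s^2=-\frac{\extd x^+\extd x^-}{W(-x^+x^-)^2}\,.}{eq:kruskal}
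So \textit{the potential can be read off from the conformal factor of the Kruskal extension}. Table \ref{tab:shift} gives examples.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Geometry & $f(\rho)$ & $K(\rho)$ & $W(Y)$\\\hline
Rindler & $\gamma\rho$ & $\rho$ & $a$\\
(A)dS$_2$ & $\rho(1+\mu\rho)$ & $\rho/(1+\mu\rho)$ & $a-\mu\xi Y/(4a)$\\
Witten BH \cite{Witten} & $1-e^{-\rho}$ & $e^\rho-1$ & $(a^2+\xi Y/4)^{1/2}$\\
Analogue BH & $\tanh\rho$ & $\sinh\rho$ & $(a^4+\xi^2Y^2/16)^{1/4}$
\end{tabular}
\caption{Shift invariant realizations. The first two rows are the known models of \cite{CJ} and \cite{MMSS}.}
\label{tab:shift}
\end{table}

\subsection{Scale invariance}

If $(Y,\rho)$ solves \eqref{eq:master}, so does $\big(\lambda^{-2}Y(\lambda X,\lambda\sigma),\,\rho(\lambda X,\lambda\sigma)\big)$ for any $\lambda>0$, with $a(X)$ replaced by $a(\lambda X)/\lambda$. Take ${\cal I}=(0,\infty)$. By uniqueness, the realization is scale invariant if and only if $a=a_0X$. Each profile thus has exactly one scale invariant realization for each $a_0>0$, and it is global under (A2).

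In the notation of \cite{CIKS}, $W=-\xi XU(\tilde X)$, with $\tilde X=-Y/(2\xi X^2)$ and $y=\sigma/X$. Regarding $y$ and $\rho$ as functions of $\tilde X$, \eqref{eq:master} and \eqref{eq:output} reduce to
\eq{f(\rho)=-\frac{2\kappa^2}{\xi^2}\,\tilde X\,y'^2\,,\qquad\rho'=-\frac\kappa\xi\,\frac{y'^2}{y}\,,\qquad U=2\tilde X-\frac{y}{y'}\,.}{eq:scale}
For $\kappa=\xi$, that is $f'(0)=2$, these are the equations of \cite{CIKS} up to the replacement $f(\rho)\to-f(-\rho)$. This replacement has no effect on odd profiles. We return to it in Section \ref{sec:JT}.

\section{Models next to experiments}\label{sec:results}

\subsection{Bottom-up approach}

We start with the linear profile. By Table \ref{tab:shift} it is realized by a constant potential. This is the well-known Weyl-rescaled CGHS model \cite{CGHS,CJ}, which the requirement of scale invariance excludes.

The scale invariant realization can be found exactly too. For $f=2\rho$, \eqref{eq:scale} gives $2\tilde Xy''+y'=y'/y$, which is the ODE treated by series in \cite{CIKS}. It can be written as $(2\tilde Xy'-y)'=(\ln y)'$. With $y(0)=1$ this integrates to $2\tilde Xy'=y-1+\ln y$. Setting $y'(0)=\alpha^2$, we obtain, for $0<y<\infty$,
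\eq{\tilde X=\frac{y-1}{\alpha^2}\,\exp\int_1^y\Big(\frac{2}{x-1+\ln x}-\frac1{x-1}\Big)\extd x\,,\qquad U=\frac{2\tilde X\,(\ln y-1)}{y-1+\ln y}\,.}{eq:linear}
Expanding at the horizon gives $U=-\alpha^{-2}+\tilde X/2-\alpha^2\tilde X^2/16+\dots$, in agreement with the first three terms of the series in \cite{CIKS}.

For $f=\tanh\rho$, Result \ref{res:shift} gives the action
\eq{I=-\frac{k}{4\pi}\int\extd^2x\,\sqrt{-g}\,\Big(XR+\big[16a^4+\xi^2(\partial X)^4\big]^{1/4}\Big)\,.}{eq:tanh}
Its potential is real-analytic for all values of $(\partial X)^2$. All its solutions are the analogue BH, with
\eq{X=\frac Sk+\frac{2a}{\xi}\int_0^{r-r_h}\sqrt{\cosh x}\;\extd x\,,\qquad T=\frac{\xi}{4\pi}\,.}{eq:tanhsol}

These solutions cover the entire $r$ axis. For general $a(X)$ a solution might cover only an interval of it, but this does not happen if $a$ is bounded on ${\cal I}=\mathbb R$. To see this, compare with the solution $(\bar s,\bar p)$ for a constant $\bar a>\sup a$. By \eqref{eq:AB}, $p<\bar p$ and $s>\bar s$ for small $\tau\neq0$. Since $H/s=\kappa/\sqrt{|F|}$ decreases with $s$, the integral equations \eqref{eq:volterra} and their interior counterparts preserve both inequalities. Hence $s>\bar s\to\infty$ as $|X|\to\infty$.

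With a whole function $a(X)$ at our disposal, one may hope for a simpler model than \eqref{eq:tanh}. In the following sense there is none.

\begin{result}\label{res:degree}
Let $W$ be real-analytic near a point $(\sigma_0,0)$ and realize $\xi\tanh\rho$ locally. Suppose that $\sum_{i=0}^nP_i(X,Y)\,W^i=0$, where the $P_i$ are polynomials in $Y$, not all zero, with coefficients analytic in $X$. Then $n\geq4$.
\end{result}

The bound is attained by \eqref{eq:tanh}. It excludes potentials that are polynomial or rational in $(\partial X)^2$, and those built from one square root or one cube root, whatever their analytic dependence on $X$.

For the proof we suppose $n\leq3$. We set $\xi=1$, by dividing $Y$ and $W$ by $\xi$. We regard $m$ and $t=\tanh\rho$ as analytic functions of $(X,Y)$. Then \eqref{eq:eom} and \eqref{eq:F} give $t=Ym^2$, $Dt=m(1-t^2)$, and
\begin{align}
m_X+2(Wm)_Y&=0\,,\label{eq:one}\\
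2m\,(W-2YW_Y)&=1-Y^2m^4\,.\label{eq:two}
\end{align}

\textit{Step 1: $t$ and $m$ are functions on the algebraic curve defined by $W$.} Let $\mathbb K$ be the algebraic closure of the field of germs at $\sigma_0$ of meromorphic functions of $X$. The derivation $\partial_X$ extends uniquely to $\mathbb K$. We view $W$, $t$ and $m$ as power series in $Y$ over $\mathbb K$. The field $\mathbb L=\mathbb K(Y,W)$ has degree at most three over $\mathbb K(Y)$. It is closed under $\partial_X$ and $\partial_Y$, as one sees by differentiating the minimal polynomial of $W$. By \eqref{eq:R} it contains
\eq{R=2t(1-t^2)\,,\qquad \frac{(\nabla R)^2}{R}=2(1-t^2)(1-3t^2)^2\,.}{eq:inv}
The second expression is not a rational function of the first, since it distinguishes $t=0$ from $t=1$. The degree of $\mathbb C(t)$ over $\mathbb C(R)$ is the prime number three, so the two expressions generate $\mathbb C(t)$. Hence $t\in\mathbb L$, and $m=Dt/(1-t^2)\in\mathbb L$.

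\textit{Step 2: the poles of $t$.} We use standard facts on algebraic function fields \cite{Chevalley}. At each place of $\mathbb L$, its elements are Laurent series in $\zeta^{1/e}$, where $e\leq3$ is the ramification index and $\zeta$ is either $1/Y$ or $Y-Y_1$ with $Y_1\in\mathbb K$. The derivations act term by term, because their extensions to an algebraic extension are unique. Since $t$ depends on $Y$, it has at least one pole. Below, $\sim$ indicates the leading power.

Suppose a pole lies over a finite $Y_1\neq0$. Then $m\sim\zeta^{-j}$ with $j\geq1/e\geq\frac13$, and \eqref{eq:two} gives $W-2YW_Y\sim\zeta^{-3j}$. Let $W\sim\zeta^\beta$. The leading exponent of $W-2YW_Y$ is $\beta-1$ if $\beta\neq0$, and is greater than $-1$ if $\beta=0$. It is never $-1$, so $j>\frac13$ and $\beta=1-3j$. Then $(Wm)_Y\sim\zeta^{-4j}$, whereas $m_X={\cal O}(\zeta^{-j-1})$. As $4j>j+1$, this contradicts \eqref{eq:one}.

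Suppose next that a pole lies over $Y=0$ or $Y=\infty$. Then $m\sim Y^d$, with $d<-\frac12$ or $d>-\frac12$ respectively, and \eqref{eq:two} gives $W-2YW_Y\sim Y^{2+3d}$. The operator $1-2Y\partial_Y$ multiplies each power of $Y$ by a constant. It annihilates only $Y^{1/2}$, which is subleading in both cases. Hence $W\sim Y^{2+3d}$ and $(Wm)_Y\sim Y^{1+4d}$, while $m_X={\cal O}(Y^d)$. At $Y=0$, \eqref{eq:one} then requires $d\geq-\frac13$, which is impossible. At $Y=\infty$ it requires $-\frac12<d\leq-\frac13$. Since $ed$ is an integer, this forces $e=3$ and $d=-\frac13$.

\textit{Step 3: the remaining cubic case.} There is now a single place over $Y=\infty$, and $t\sim Y^{1/3}$ has a simple pole there and no other pole. Therefore $\mathbb L=\mathbb K(t)$, and $Y$ is a cubic polynomial in $t$. It vanishes at the horizon $t=0$, so $m^{-2}=Y/t$ is a quadratic polynomial. Being a square in $\mathbb K(t)$, it gives
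\eq{\frac1m=c_0(X)+c_1(X)\,t\,,\qquad Y=t\,(c_0+c_1t)^2\,.}{eq:cubic}
Here $c_1\neq0$, and $c_0\neq0$ because $m$ is finite on the horizon.

Equation \eqref{eq:one} says that $m(\extd Y-2W\extd X)$ is closed. In the coordinates $(X,t)$ this form equals $mY_t\,[\extd t-m(1-t^2)\extd X]$, with $mY_t=c_0+3c_1t$. Therefore
\eq{c_0'+3c_1't+\partial_t\,\frac{(1-t^2)(c_0+3c_1t)}{c_0+c_1t}=0\,.}{eq:closed}
The pole at $t=-c_0/c_1$ must cancel, so $c_1=\pm c_0$. Then \eqref{eq:closed} reads $c_0'(1\pm3t)\pm2-6t=0$. The constant term gives $c_0'=\mp2$ and the linear term gives $c_0'=\pm2$. This contradiction proves Result \ref{res:degree}.

\subsection{Top-down approach}

An experiment may instead aim at a standard model. Some suitable profiles were computed in \cite{CIKS}. We now find all of them.

\begin{result}\label{res:standard}
An analytic state-independent profile satisfying (A1) is locally realized by a standard model if and only if
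\eq{F(\rho)=\frac{2\kappa}{\nu}\,(1+\mu\rho)^2\Big[(1+\mu\rho)^{\nu/\mu}-1\Big]}{eq:family}
for some real $\mu$ and $\nu$. The cases $\mu=0$ and $\nu=0$ are understood as limits.
\end{result}

Sufficiency follows from known solutions \cite{GKV}. For $W=a_0X+bY/X$, \eqref{eq:eom} gives
\[
Y=\frac{a_0}{1-b}\big(X^2-\sigma^{2-2b}X^{2b}\big)\,,\qquad m=\frac{\kappa}{a_0\sigma}\Big(\frac X\sigma\Big)^{-2b}\,.
\]
This is \eqref{eq:family} with $\mu=a_0(1-2b)/\kappa$ and $\nu=2a_0(b-1)/\kappa$. Allowing both signs of $a_0$, it covers all cases with $\mu+\nu\neq0$. For $\mu+\nu=0$ the profile is $2\kappa\rho(1+\mu\rho)$, which appears in Table \ref{tab:shift}.

For necessity, let $W=a(X)+w(X)Y$. We rescale $v$ in each state so that $m=g(X)=e^{-2\int w\,\extd X}$, and use the state-independent coordinate $r=\int g\,\extd X$. Primes now denote $\partial_r$. Since $\extd(gY)/\extd X=2ga\neq0$, the metric function and the curvature are
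\eq{{\cal F}=h(r)-Mg(r)\,,\qquad R=R_0(r)-MR_1(r)\,,}{eq:affine}
where $M$ is an integration constant, $(h/g)'\neq0$, $R_0=-h''$ and $R_1=-g''$. For each $M$, ${\cal F}$ differs from $F$ by an affine change of the argument and a constant factor.

If $F$ is a polynomial of degree at most two, we are done. Otherwise there is a rectangle of values $(r,M)$ on which $R'\neq0$. Because the geometry is state-independent, on a small such rectangle $(\nabla R)^2$ is a fixed function $\Phi$ of $R$:
\eq{(h-Mg)\,(R_0'-MR_1')^2=\Phi(R_0-MR_1)\,.}{eq:Phi}
The left-hand side depends on $M$, so $R_1\neq0$, and $\Phi$ is a polynomial of degree at most three. After shrinking the rectangle, $R_1'$ vanishes either nowhere or identically.

Let $R_1'\neq0$. The left-hand side of \eqref{eq:Phi} is cubic in $M$, with a multiple root at $M_*=R_0'/R_1'$. Hence $\Phi=(R-R_*)^2(b_0+b_1R)$, where $b_1\neq0$ and $R_*=R_0-M_*R_1$ is constant. Differentiating $R_*$ shows that $M_*$ is constant too. With $\ell=R_1/R_1'$, \eqref{eq:Phi} becomes
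\eq{{\cal F}=\ell^2\,(b_0+b_1R)\,.}{eq:ell}
In particular $g=b_1\ell^2R_1$. The conditions $g''=-R_1$ and ${\cal F}''|_{M=M_*}=-R_*$ then read
\[
b_1\big[1+3\ell'+(\ell^2)''\big]=-1\,,\qquad(b_0+b_1R_*)\,(\ell^2)''=-R_*\,.
\]
Here $b_0+b_1R_*\neq0$, since otherwise $h/g=M_*$ would be constant. So $\ell'$ is constant, and $R_1$ is a power of $|\ell|$, or an exponential if $\ell'=0$.

Let instead $R_1$ be constant. Then $\Phi=b_0+b_1R$, and \eqref{eq:ell} holds with $\ell=1/R_0'$. The condition $g''=-R_1$ gives $b_1(\ell^2)''=-1$, and ${\cal F}''=-R$ then gives $3b_1^2\ell'=b_0$. So $\ell'$ is a nonzero constant, and $R_0$ is an affine function of $\ln|\ell|$.

On some interval, $F$ therefore has one of the forms
\[
\ell^2\big(c_1+c_2|\ell|^\beta\big)\,,\qquad c_1+c_2e^{\nu\rho}\,,\qquad\ell^2\big(c_1+c_2\ln|\ell|\big)\,,
\]
with constant $c_i$ and $\ell$ affine in $\rho$. We continue it analytically to $\rho=0$. A zero of $\ell$ can be reached only if $F$ is a polynomial $c_1\ell^2+c_2\ell^j$. If that zero is at $\rho=0$, (A1) forces $j=1$, which is the quadratic case. Otherwise $\ell\propto1+\mu\rho$, and the conditions $F(0)=0$, $F'(0)=2\kappa$ give \eqref{eq:family}. This proves Result \ref{res:standard}.

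The $\tanh$ profile departs from this family already at third order in $\rho$. Indeed, \eqref{eq:family} has $F''(0)=0$ only for $\nu=-3\mu$. In that case $F=2\kappa(\rho+\mu^2\rho^3/3+\dots)$, whereas $\tanh\rho=\rho-\rho^3/3+\dots$.

\section{Lessons for JT gravity}\label{sec:JT}

JT gravity \cite{Jackiw,Teitelboim} has $W=a_0X$. Its solutions, normalized to a state-independent temperature, are
\eq{F=2\kappa\rho+a_0\rho^2\,,\qquad X=\sigma\Big(1+\frac{a_0}{\kappa}\,\rho\Big)\,.}{eq:JT}
They are of the form $\xi f(r-r_h)$. For $U=-2$ and $\kappa=\xi$ one finds $f=2(\rho+\rho^2)$.

In \cite{CIKS} the same model led to $f=2(\rho-\rho^2)$, whose curvature has the wrong sign, and this was attributed to a failure of the ansatz $f(r-r_h)$. The cause is instead the sign of $g_{vv}$ in Eq.~(32) of \cite{CIKS}, which is opposite to that in Eq.~(25) of \cite{GRZ}. The sign is fixed by $g^{XX}=(\partial X)^2=-2\xi X^2\tilde X$. Restoring it produces the replacement $f(\rho)\to-f(-\rho)$ found after \eqref{eq:scale}, which maps one profile to the other.

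Thus a platform that moves a fixed profile rigidly along a chain can reproduce all the JT BH metrics. These metrics do not single out JT gravity, however. By Result \ref{res:main}(i), they are locally the solutions of one model for each function $a(X)$. JT gravity is selected by the further condition $a=a_0X$, which concerns the dilaton.

\section{Conclusions and outlook}\label{sec:concl}

We have solved the inverse problem for the action \eqref{eq:action}. The metrics, the entropy assigned to them, and the horizon potential $a(X)$ can be chosen independently, and together they determine the model. This settles the general case $F(r,r_h)$ raised in \cite{CIKS}, near the horizon always and globally under (A2). For the $\tanh$ BH, the model \eqref{eq:tanh} is explicit and has the lowest possible algebraic degree. Standard models require one of the profiles \eqref{eq:family}.

Our statements are classical and concern the theory without matter. They do not show that a given device obeys the dynamics of any of these models. Since $a(X)$ leaves no trace in the metrics, choosing among the models requires a laboratory observable that plays the role of the dilaton. Identifying such an observable, possibly through back-reaction, remains open. So does the extension of Result \ref{res:main}(ii) to geometries with several horizons.

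\end{document}
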